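\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage{hyperref}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem*{problem}{Problem}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\HL}{M_{\rm HL}}
\newcommand{\lo}{{\rm lo}}
\newcommand{\hi}{{\rm hi}}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Lacunary maximal bounds and projective maps]{Lacunary maximal bounds on convex boundaries are not projectively invariant}
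\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wright's Problem 16 asks for a geometric characterization of the convex plane curves whose lacunary maximal operator is bounded on $L^p$. For $p>3$ and for $1<p<(\sqrt{13}-1)/2$, we show that no condition preserved by projective maps near the identity is such a characterization. This excludes every condition that depends only on the size of the caps or of the curvature up to constant factors. In particular, we construct one smooth strictly convex domain and a two-parameter family of its projective images with the following behaviour. For almost every parameter the operator is bounded exactly when $p>3$, as the cap condition predicts. For every rational parameter it is unbounded for all finite $p$. The main ingredients are incidence estimates for strips in generic directions.
\end{abstract}
\maketitle

\section{Introduction}

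\subsection{Background and motivations}
Let $\sigma$ be arclength on the boundary of a bounded convex domain $\Omega\subset\R^2$ that contains the origin. Its lacunary maximal operator is
\[
 M_\sigma f(x)=\sup_{k\in\Z}\Big|\int f(x-2^ky)\dd\sigma(y)\Big|.
\]
If $\widehat\sigma$ has power decay, then $M_\sigma$ is bounded on $L^p$ for all $p>1$, by Duoandikoetxea and Rubio de Francia \cite{DR}. The question of boundedness therefore concerns very flat curves. Seeger and Wright \cite{SW} measured flatness by caps. With $\ell^\pm(e)$ the two supporting lines normal to $e\in S^1$, and $r_0>0$ small, put
\begin{gather*}
 \Lambda(e,r)=\max_\pm\sigma\{y:\dist(y,\ell^\pm(e))\le r\},\\
 \mathcal C_p(\Omega)=\sup_{e\in S^1}\int_0^{r_0}\Lambda(e,r)^p\,\frac{\mathrm dr}r .
\end{gather*}

\begin{theoremA}[Seeger--Wright \cite{SW}]
If $1<p<\infty$ and $M_\sigma$ is bounded on $L^p$, then $\mathcal C_p(\Omega)<\infty$. For $p=2$ the converse holds.
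\end{theoremA}

The other exponents were left open in \cite{SW}, and the question was posed again in two parts.

\begin{problem}[Wright {\cite[Problem 16]{Problems}}]
Given $1<p<\infty$, find a geometric condition on $\partial\Omega$ equivalent to the $L^p$ boundedness of $M_\sigma$. In particular, is $\mathcal C_p(\Omega)<\infty$ such a condition?
\end{problem}

Cen and Wu answered the second part in two ranges. Write $p_*=(\sqrt{13}-1)/2$.

\begin{theoremB}[Cen--Wu \cite{CW}]
For each $p\in(1,p_*)\cup(3,\infty)$ there is a smooth strictly convex $\Omega$ with $\mathcal C_p(\Omega)<\infty$ for which $M_\sigma$ is not of restricted weak type $(p,p)$.
\end{theoremB}

They also gave a sufficient curvature condition, and left the first part open. Their theorem suggests looking for a stronger geometric condition in these two ranges. We show that there is none, in the sense of Corollary~\ref{cor:main} below. Boundedness depends on arithmetic relations among the slopes of the nearly flat arcs, and an arbitrarily small projective map can create or destroy these relations.

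Additive structure of a convex boundary appears in the Bochner--Riesz estimates of Cladek \cite{Cladek}. The contrast between arithmetic and generic convex curves is also familiar from the unit distance problem, through work of Matou\v sek \cite{Mat} and of Alon, Buci\'c and Sauermann \cite{ABS}.

\subsection{Main results}
By an \emph{oval} we mean a $C^\infty$ strictly convex domain $\Omega$ with $0\in\Omega\subset B(0,2)$ whose curvature vanishes at exactly one point. For $a$ in the disc $D=\{|a|\le1/10\}$ set
\[
 \Phi_a(z)=\frac z{1+a\cdot z},\qquad \Omega_a=\Phi_a(\Omega).
\]
These projective maps fix the origin and satisfy $\Phi_a\Phi_{a'}=\Phi_{a+a'}$. Let $M_a$ be the lacunary maximal operator of arclength on $\partial\Omega_a$.

In both theorems, $\mathcal S\subset D$ is any nonempty countable set and $\mathcal F\subset D\setminus\mathcal S$ is any $F_\sigma$ set.

\begin{theorem}[Above three]\label{thm:above}
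There are an oval $\Omega$ and a set $\mathcal Z\subset D\setminus\mathcal F$ of Hausdorff dimension zero such that the following hold for all $1<p<\infty$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $a\in D$, $\mathcal C_p(\Omega_a)<\infty$ if and only if $p>3$.
\item For every $a\in D\setminus\mathcal Z$, $M_a$ is bounded on $L^p$ if and only if $p>3$.
\item For every $a\in\mathcal S$, $M_a$ is not of restricted weak type $(p,p)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Below two]\label{thm:below}
Let $1<p<p_*$. There are an oval $\Omega$ and a set $\mathcal Z\subset D\setminus\mathcal F$ of Hausdorff dimension zero such that $M_a$ is bounded on $L^p$ for every $a\in D\setminus\mathcal Z$, and is not of restricted weak type $(p,p)$ for any $a\in\mathcal S$.
\end{theorem}

Call a property of ovals \emph{projectively stable} if, whenever $\Omega$ has it, so does $\Omega_a$ for all sufficiently small $a$.

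\begin{corollary}[No geometric characterization]\label{cor:main}
Let $p\in(1,p_*)\cup(3,\infty)$. Neither the boundedness nor the unboundedness of $M_\sigma$ on $L^p$ is projectively stable. The same holds for weak type and restricted weak type $(p,p)$.
\end{corollary}

\begin{remark}
The map $\Phi_a$ is a real-analytic diffeomorphism that sends lines to lines. It multiplies arclength, curvature and distances to supporting lines by factors $1+O(|a|)$. Hence Corollary~\ref{cor:main} applies to every condition on caps, curvature or turning that is insensitive to bounded factors, however many directions and scales it involves. It does not exclude a criterion that uses arithmetic information. We make no claim for $p_*\le p\le3$.
\end{remark}

\begin{remark}
The choice $\mathcal S=\{0\}$, $\mathcal F=D\setminus\{0\}$ gives a counterexample as in Theorem~B that becomes bounded under every $\Phi_a$ with $a\ne0$. One may instead take the rational points for $\mathcal S$ and the other algebraic points for $\mathcal F$. One may also split the rational points between $\mathcal S$ and $\mathcal F$ in any way.
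\end{remark}

Our lower bounds follow Cen and Wu \cite{CW}: nearly flat arcs with rational slopes, programmed phases, and periodic balls and strips as test sets are all their ideas. The new part is the proof of boundedness after an arbitrarily small projective perturbation.

\subsection{Organization}
Section~\ref{sec:main} states three estimates and deduces the main results from them. Section~\ref{sec:aux} proves these estimates.

\subsection{Notation}
Throughout, $N$ is a sufficiently large integer and
\begin{equation}\label{eq:param}
\begin{gathered}
 b=e^{-(\log N)^{1/4}},\qquad \tau=e^{-(\log N)^{1/2}},\qquad L=\lceil\tau^{-3}\rceil,\\
 \delta=2^{-L},\qquad R=\delta^{-4},\qquad n_0=\lceil\log N\rceil,\qquad d=\lceil\tau^{-2}\log^2N\rceil .
\end{gathered}
\end{equation}
Thus $b^{-1},\tau^{-1},d,L$ are $N^{o(1)}$ and exceed every power of $\log N$, and $d=o(L)$. We write $X\lesssim Y$ for $X\le CY$, $X\eqsim Y$ for comparability, and $X\lessapprox Y$ for $X\le C(\log N)^CY$. Constants may depend on the exponents and on constants in the hypotheses, but not on $N$ or on points of $D$.

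For a measure $\nu$ put $\nu_k*f(x)=\int f(x-2^ky)\dd\nu(y)$, and
\[
 M_\nu f=\sup_{k\in\Z}|\nu_k*f|,\qquad M_\nu^{J}f=\max_{1\le k\le J}|\nu_k*f|.
\]
The operator $\E_k$ averages over the dyadic squares of side $2^k$, and $\HL$ is the Hardy--Littlewood maximal operator. The distance from $x$ to $\Z$ or $\Z^2$ is $\|x\|$.

\section{Proofs of the main results}\label{sec:main}

\subsection{Three estimates}
The first estimate reduces a maximal operator to finitely many scales. It is a strong type variant of the localization principle of Naor and Tao \cite{NT}.

\begin{lemma}\label{lem:local}
Let $1<p<\infty$, let $\ell\ge2$ be an integer, and let $\nu$ be a positive measure of mass at most one supported in $B(0,2^\ell)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For $f\ge0$,
\[
 \|\sup_k\nu_k*\E_{k-\ell}f\|_p\lesssim(1+\|M^\ell_\nu\|_{p\to p})\|f\|_p\lesssim\ell\|f\|_p .
\]
\item If $|\widehat\nu(\xi)|\le(2^\ell/|\xi|)^{1/2}$, then $\|M_\nu\|_{p\to p}\lesssim\ell$.
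\item Assume the decay in \textup{(b)} and let $2\le J\le\ell$. Let $\nu'$ be supported in $B(0,2^J)$ and be the image of $\nu$ under a map that moves points by at most $2^{-J}$. Then
\[
 \|M_\nu\|_{p\to p}\lesssim\|M^J_{\nu'}\|_{p\to p}+\ell-J+\log^2\ell .
\]
\end{enumerate}
\end{lemma}

Let $\nu$ be arclength on a convex arc of length at most $w$ and curvature at least $2^{-\ell}$, where $2^{-\ell}\le w\lesssim1$, inside a fixed ball. Part (b) and van der Corput's lemma give
\begin{equation}\label{eq:crude}
 \|M_\nu\|_{p\to p}\lesssim w\ell .
\end{equation}

A family of slopes $(t_i)_{i\in I}$ is \emph{admissible} if $\#I\le N$, $|t_i|\le1$ and $|t_i-t_j|\ge c_0/N$ for $i\ne j$, with $c_0>0$ fixed. It is \emph{generic} if it also has the following two properties.
\begin{enumerate}[label=(G\arabic*)]
\item If the integers $c_{ij}$ satisfy $0<\sum_{i<j}|c_{ij}|\le4n_0$, then
\[
 \Big|\sum_{i<j}c_{ij}\log|t_i-t_j|\Big|\ge\delta .
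\]
\item Let $l\ne l'$ in $I$ and $\omega,\omega'\in\R^d$. Fewer than $10d$ indices $i\ne l,l'$ admit $\epsilon,\epsilon'\in\{0,\pm1\}^d$ with $\epsilon'\cdot\omega'\ne0$ and
\[
 \Big|\frac{t_i-t_l}{t_i-t_{l'}}-\frac{\epsilon\cdot\omega}{\epsilon'\cdot\omega'}\Big|\le\delta .
\]
\end{enumerate}

\begin{lemma}\label{lem:random}
Let $(t_i)$ be independent random variables that always form an admissible family. Suppose that their densities are at most $B$, where $\log B\lessapprox1$. With probability at least $1-\delta^{9/2}$, one can delete $O(\log^2N)$ indices so that the rest satisfy \textup{(G1)} and \textup{(G2)} with $2\delta$ in place of $\delta$.
\end{lemma}

The main estimate concerns segments with generic slopes. Given points $z_i\in\R^2$, put $v_i=(1,t_i)$ and
\begin{gather*}
 A_{i,k}f(x)=\frac12\int_{-1}^1f\big(x-2^k(z_i+uv_i)\big)\dd u,\\
 T_k=\frac1N\sum_{i\in I}A_{i,k},\qquad \mathcal Tf=\max_{1\le k\le J}T_k|f|.
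\end{gather*}

\begin{proposition}\label{prop:segments}
Let the slopes be generic and let $\log(2+|z_i|)\lessapprox1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $J=\lfloor N^3\tau^{-1/30}\rfloor$, then $\|\mathcal T\|_{p\to p}\lessapprox1$ for every $p>3$.
\item For each $1<p<p_*$ there is $s=s(p)$ with $\frac{3(p-1)}{2-p}<s<p$ such that $\|\mathcal T\|_{p\to p}\lessapprox1$ when $J=\lfloor N^s\rfloor$.
\end{enumerate}
\end{proposition}

For the rest of this section, $J$ is chosen as in (a) for Theorem~\ref{thm:above} and as in (b) for Theorem~\ref{thm:below}.

\subsection{The base curve and one block}
If $\mathfrak g$ is the Minkowski functional of $\Omega$, then that of $\Omega_a$ is $\mathfrak g(z)+a\cdot z$. Our domains have $\mathfrak g(z)=|z|$ outside a narrow cone around the positive vertical axis. They are therefore determined by the convex function $\gamma(x)=\mathfrak g(x,1)$. With $\gamma_a(x)=\gamma(x)+a\cdot(x,1)$, the upper part of $\partial\Omega_a$ is $\Gamma_a(x)=(x,1)/\gamma_a(x)$, and
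\[
 \Gamma_a'=\gamma_a^{-2}(\gamma_a-x\gamma_a',\,-\gamma_a'),\qquad
 \det(\Gamma_a',\Gamma_a'')=-\gamma''\gamma_a^{-3}.
\]
Near $x=0$ we shall have $\gamma_a\eqsim\gamma_a-x\gamma_a'\eqsim1$. There, arclength and horizontal length are comparable to $\mathrm dx$. The curvature, and the absolute value of the derivative of the slope, are comparable to $\gamma''$. An affine function $w\cdot(x,1)$ corresponds to the line $w\cdot z=1$.

Fix a smooth convex $\Psi$ with $\Psi(u)=0$ for $u\le-1$ and $\Psi(u)=u$ for $u\ge1$. The smoothed maximum
\[
 f\vee_\eta g=f+\eta\Psi\big((g-f)/\eta\big)
\]
equals $\max(f,g)$ where $|f-g|\ge\eta$, and its second derivative is at least $\min(f'',g'')$. Put $\kappa(x)=\exp(-|\log|x||^8)$. Define
\[
 \gamma^0(x)=\sqrt{1+x^2}\ \vee_{10^{-4}}\Big(1.001+\int_0^x(x-u)\kappa(u)\dd u\Big)\qquad(|x|\le1/10),
\]
and $\gamma^0(x)=\sqrt{1+x^2}$ elsewhere. This gives an oval $\Omega^0$, with $(\gamma^0)''=\kappa$ near zero. Let $\sigma_a^0$ be arclength on $\partial\Omega_a^0$, and let $s_a(x)$ be the slope of this curve at the parameter $x$. Applying \eqref{eq:crude} to the arcs $|x|\eqsim2^{-j}$ gives
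\begin{equation}\label{eq:base}
 \|M_{\sigma_a^0}\|_{p\to p}\lesssim1+\sum_{j\ge1}2^{-j}j^8\lesssim1\qquad(1<p<\infty).
\end{equation}

A block is built from $N$ and a \emph{target} $a^*\in D$. Set
\[
 x_*=b^{1/2},\qquad \kappa_*=\kappa(x_*)=e^{-2^{-8}\log^2N},\qquad m=b/N,\qquad \varepsilon=\kappa_*2^{-J}.
\]
The block lies in an interval $X=\{|x-x_*|\le Cb\}$, on which $\kappa\eqsim\kappa_*$. Choose $N$ distinct reduced fractions $\mathsf p_i/\mathsf q_i\in[0,1]$ with $\mathsf q_i\eqsim N^{1/2}$. They are $\gtrsim1/N$ apart. For large fixed $C$, there are points $x_i$ in the middle half of $X$ with
\[
 s_{a^*}(x_i)=s_{a^*}(x_*)+\kappa_*b\,\mathsf p_i/\mathsf q_i ,
\]
and these points are $\gtrsim m$ apart.

Let $w_i\cdot(x,1)$ be the affine function tangent to $\gamma^0_{a^*}$ at $x_i$. Put $\varrho=c\kappa_*m^2$, with $c$ small and fixed, and $\eta=\varrho N^{-5}$. For numbers $\varrho_i\in[\varrho,2\varrho]$ to be chosen, let
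\[
 \Pi_i(x)=(1+\varrho_i)\,w_i\cdot(x,1)+\varepsilon(x-x_i)^2 .
\]
On $X$, the function $\Pi_i-\gamma^0_{a^*}$ is concave, with second derivative comparable to $-\kappa_*$. At $x_i$ its value is $\eqsim\varrho$ and its derivative is $O(\varrho)$. So the sets where it exceeds $-\eta$ and where it exceeds $\eta$ are intervals $X_i'\supset X_i\ni x_i$ of length $\eqsim c^{1/2}m$. Concavity gives $|X_i'\setminus X_i|\lesssim mN^{-5}$. For small $c$ the intervals $X_i'$ have disjoint closures.

On each $X_i'$ replace $\gamma^0_{a^*}$ by $\gamma^0_{a^*}\vee_\eta\Pi_i$. This adds to $\gamma^0$ a smooth function $\Delta\ge0$ supported in $X$, and $(\gamma^0+\Delta)''\ge2\varepsilon$ on $X$. Each derivative of $(\Pi_i-\gamma^0_{a^*})/\eta$ is $O(N^8)$, so
\begin{equation}\label{eq:smooth}
 \|\Delta\|_{C^r}\lesssim_r\kappa_*N^{8r}\lesssim_rN^{-1}\qquad(r\ge1).
\end{equation}
We call $\Gamma_a(X_i)$ the \emph{flat arcs}. The $i$th has length $\eqsim m$ and curvature $\eqsim\varepsilon$. It lies within $O(\varepsilon m^2)$ of the line
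\begin{equation}\label{eq:line}
 \big((1+\varrho_i)w_i+a-a^*\big)\cdot z=1 .
\end{equation}

\subsection{The upper bound away from the target}
The line \eqref{eq:line} has slope $s_{i,a}=s_a(x_i)+O(\varrho)$. Hence, for a large constant $C$, the numbers
\[
 t_i(a)=\frac{s_{i,a}-s_a(x_*)}{C\kappa_*b}
\]
are admissible for all $a$ and all choices of the $\varrho_i$. They are Lipschitz in $a$ and $\varrho_i$, with constant $O(1/(\kappa_*b))$. Moreover,
\[
 |\partial s_{i,a}/\partial\varrho_i|\eqsim|\det(w_i,a-a^*)|.
\]
The directions of the $w_i$ are $\gtrsim\kappa_*m$ apart. If $|a-a^*|\ge1/N$, this determinant is therefore $\gtrsim\kappa_*m/N$ in absolute value, except for at most one index.

Choose the $\varrho_i$ independently and uniformly. After that index is deleted, Lemma~\ref{lem:random} applies with $\log B\lesssim\log^2N$. Use it at each of the $O(\delta^{-4})$ points of a $\delta^2$-net in $\{a\in D:|a-a^*|\ge1/N\}$, and fix an outcome that succeeds at all of them. Changing $a$ and the $\varrho_i$ by at most $\delta^2$ changes the expressions in (G1) and (G2) by less than $\delta$. We obtain the following statement.
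\begin{quote}
For every $a\in D$ with $|a-a^*|\ge1/N$, the slopes $t_i(a)$ are generic after $O(\log^2N)$ deletions. This remains true if each $\varrho_i$ is moved by at most $\delta^2$ within $[\varrho,2\varrho]$.
\end{quote}

Fix such an $a$, and let $p$ be as in Proposition~\ref{prop:segments}. Make the linear change of variables
\[
 z\longmapsto\frac1{Cm}\Big(z_1,\ \frac{z_2-s_a(x_*)z_1}{C\kappa_*b}\Big),
\]
which preserves operator norms. The flat arcs become graphs over intervals of length at most two, with second derivative of size $\eqsim2^{-J}/N$. They lie within vertical distance $2^{-J}$ of segments of slope $t_i(a)$, and within $\exp(O(\log^2N))$ of the origin.

Let $\nu$ be $1/(2N)$ times horizontal length on these graphs. The image of arclength on the flat arcs is $\lesssim b\nu$. By van der Corput's lemma, Lemma~\ref{lem:local}(c) applies with $\ell=J+O(\log N)$, where $\nu'$ is the vertical projection of $\nu$ onto the segments. Proposition~\ref{prop:segments} bounds the contribution of the retained segments to $M^J_{\nu'}$. Each deleted segment contributes a norm of at most $J^{1/p}/N\le1$. Thus $\|M_\nu\|_{p\to p}\lessapprox1$.

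By \eqref{eq:crude}, the arcs over the sets $X_i'\setminus X_i$ contribute $\lesssim N\cdot mN^{-5}J\le b$ in total. So arclength $\sigma_a^{\rm block}$ on $\bigcup_i\Gamma_a(X_i')$ satisfies
\begin{equation}\label{eq:upper}
 \|M_{\sigma_a^{\rm block}}\|_{p\to p}\lessapprox b\qquad\text{whenever }|a-a^*|\ge1/N .
\end{equation}

\subsection{The lower bound at the target}
Now let $a=a^*$, and use the coordinates $(z_1,(z_2-s_{a^*}(x_*)z_1)/(\kappa_*b))$. Let $\nu$ denote the image of arclength on the flat arcs. The lines \eqref{eq:line} become $n_i\cdot z=\beta_i$, where
\[
 n_i=(-\mathsf p_i,\mathsf q_i),\qquad \beta_i=\frac{\mathsf q_i}{\kappa_*b(1+\varrho_i)w_{i,2}} .
\]

Let $E\subset\R^2/\Z^2$ be a set of measure $\eqsim1/J$, to be specified. If $\zeta$ is uniform on the torus, then so is $(2^j-2^{j'})\zeta$ for distinct $j,j'\ge0$. Hence the function $\sum_{0\le j<J/2}\one_{E+2^j\zeta}$ has integral $\eqsim1$, and the expected integral of its square is $O(1)$. By Cauchy--Schwarz we can fix $\zeta$ with
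\begin{equation}\label{eq:cover}
 \Big|\bigcup_{0\le j<J/2}(E+2^j\zeta)\Big|\gtrsim1 .
\end{equation}
Since $|\partial\beta_i/\partial\varrho_i|\ge1$, we can move each $\varrho_i$ by at most $\delta^2$ within $[\varrho,2\varrho]$ so that $2^{3L}\beta_i\equiv n_i\cdot\zeta\pmod1$. This completes the definition of the block, and \eqref{eq:upper} remains valid.

Let $k=3L+j$ with $0\le j<J/2$. As $y$ runs over the $i$th flat arc, $x-2^ky$ stays within $2^{-J/3}$ of a segment of length at least $N$ on which
\begin{equation}\label{eq:phase}
 n_i\cdot z\equiv n_i\cdot(x-2^j\zeta)\pmod1 .
\end{equation}
We test on $\Z^2$-periodic sets $H$, whose density we denote by $|H|$. Suppose that $\nu_{3L+j}*\one_H\gtrsim\lambda$ on $E+2^j\zeta$ for each $j$. Only finitely many scales occur, so we may truncate $H$ to a large square. By \eqref{eq:cover}, the restricted weak type $(p,p)$ constant of $M_\nu$ is then $\gtrsim\lambda|H|^{-1/p}$.

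In case (a), put $r=J^{-1/2}$ and
\[
 E=\{\|x\|<r\},\qquad H=\bigcup_i\{\|n_i\cdot x\|<CN^{1/2}r\}.
\]
For $x\in E+2^j\zeta$, \eqref{eq:phase} shows that $x-2^ky\in H$ on every flat arc. So we may take $\lambda=b$. Since $|H|\lesssim N^{3/2}J^{-1/2}\lesssim\tau^{1/60}$, the constant is at least a multiple of
\begin{equation}\label{eq:lowerA}
 b\,\tau^{-1/(60p)},\qquad\text{which tends to infinity with $N$ for every }p<\infty .
\end{equation}

In case (b), put $r=N^{-3/2}J^{-1}$ and
\[
 E=\bigcup_i\{\|n_i\cdot x\|<N^{1/2}r\},\qquad H=\{\|x\|<Cr\}.
\]
The $N$ strips forming $E$ are pairwise independent and have measure $2/(NJ)$, so $|E|\eqsim1/J$. If $x\in E+2^j\zeta$, one of the segments in \eqref{eq:phase} lies within $O(r)$ of a line on which $n_i\cdot z$ is an integer. Since $n_i$ is primitive, that line carries lattice points at spacing $\eqsim N^{1/2}$. So we may take $\lambda=mrN^{-1/2}$, and the constant is at least a multiple of
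\begin{equation}\label{eq:lowerB}
 mN^{-1/2}r^{1-2/p}=b\,N^{3/p-3}J^{2/p-1}.
\end{equation}
This tends to infinity because $s>3(p-1)/(2-p)$.

\subsection{Proofs of Theorems \ref{thm:above} and \ref{thm:below}}
List the points of $\mathcal S$ as $a_1,a_2,\dots$, each repeated infinitely often. Write $\mathcal F$ as an increasing union of compact sets $\mathcal F_n$. Choose large integers $N_n\ge2^n$ such that $B(a_n,1/N_n)$ misses $\mathcal F_n$ and the corresponding intervals $X$ are disjoint. Let $\Delta_n$ be the block with data $(N_n,a_n)$, and put
\[
 \gamma=\gamma^0+\sum_n\Delta_n,\qquad \mathcal Z=D\cap\limsup_nB(a_n,1/N_n).
\]
By \eqref{eq:smooth}, $\gamma$ is smooth. Its second derivative is positive except at zero, where it vanishes, so $\gamma$ defines an oval $\Omega\subset B(0,1)$. The set $\mathcal Z$ misses $\mathcal F$. It has dimension zero because $\sum N_n^{-\epsilon}<\infty$ for all $\epsilon>0$.

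Let $a\in D\setminus\mathcal Z$, and let $p$ be as in Proposition~\ref{prop:segments}. Arclength on $\partial\Omega_a$ is at most $\sigma_a^0$ plus the sum of the block measures. Estimate \eqref{eq:upper} applies to all but finitely many blocks, and its right-hand sides are summable in $n$. The other blocks are covered by \eqref{eq:crude}, and $\sigma_a^0$ by \eqref{eq:base}. Hence $M_a$ is bounded on $L^p$.

If $a\in\mathcal S$, then $a$ is the target of infinitely many blocks. By positivity, \eqref{eq:lowerA} or \eqref{eq:lowerB} rules out restricted weak type. This proves Theorem~\ref{thm:below} and Theorem~\ref{thm:above}(iii).

Finiteness of $\mathcal C_p(\Omega_a)$ does not depend on $a$, since $\Phi_a$ is bi-Lipschitz near $\overline\Omega$ and preserves supporting lines. In case (a), Theorem~A at one point $a\notin\mathcal Z$ gives finiteness for $p>3$. On the other hand, a flat arc lies in a cap of depth $2^{-J}$. For $p\le3$ each block therefore gives
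\[
 \mathcal C_p(\Omega_a)\gtrsim m^3J\eqsim b^3\tau^{-1/30},
\]
which tends to infinity. This proves Theorem~\ref{thm:above}(i), and Theorem~A completes (ii). \qed

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Take $\mathcal S=\mathbb Q^2\cap D$. Both $\mathcal S$ and $D\setminus\mathcal Z$ are dense in $D$, and $(\Omega_a)_{a'}=\Omega_{a+a'}$.
\end{proof}

\section{Proofs of the auxiliary estimates}\label{sec:aux}

\subsection{Localization to finitely many scales}
Let $\Theta\ge0$ be convex and $C^1$ with $\Theta(0)=0$, and put
\[
 \mathcal D(u,v)=\Theta(u)-\Theta(v)-\Theta'(v)(u-v)\ge0.
\]
For $f\ge0$ we have $\int\mathcal D(\E_kf,\E_{k+\ell}f)=\int\Theta(\E_kf)-\int\Theta(\E_{k+\ell}f)$. The sum over $k$ in one residue class modulo $\ell$ telescopes, and is at most $\int\Theta(f)$.

For $\Theta(u)=u^p$ we have $\mathcal D(u,v)\gtrsim u^p$ when $u\ge2v$. Hence
\begin{equation}\label{eq:increment}
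 \sum_{k\in k_0+\ell\Z}\|(\E_kf-2\E_{k+\ell}f)_+\|_p^p\lesssim\|f\|_p^p .
\end{equation}
For $\Theta(u)=(u+\alpha)\log(1+u/\alpha)$, with $0<\alpha\le1$, we have $\mathcal D(u,v)\gtrsim u$ when $u>2v+\alpha$. So, for $0\le f\le1$, the functions
\[
 f^{(k)}=f\,\one_{\{\E_{k-\ell}f\le2\E_{k+\ell}f+\alpha\}}
\]
satisfy
\begin{equation}\label{eq:stationary}
 \sum_{k\in\Z}\|f-f^{(k)}\|_1\lesssim\ell\log(2/\alpha)\|f\|_1 .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
(a) Put $D_n=(\E_{(n-1)\ell}f-2\E_{(n+2)\ell}f)_+$. For $n\ell<k\le(n+1)\ell$,
\[
 \E_{k-\ell}f\le2\E_{(n+2)\ell}f+C\HL D_n .
\]
The support of $\nu_k$ has radius at most $2^{(n+2)\ell}$, so the first term contributes $O(\HL f)$. By dilation invariance, the maximum of $\nu_k*\HL D_n$ over these $k$ has norm $\lesssim\|M_\nu^\ell\|_{p\to p}\|D_n\|_p$. Sum the $p$th powers by \eqref{eq:increment}.

(b) Let $\phi_k$ be the dilate to scale $2^k$ of a smooth compactly supported probability density. For $f\ge0$ we have $\phi_k*f\lesssim\E_k\HL f$. For $j\ge\ell$ consider the operator
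\[
 f\mapsto\sup_k|\nu_k*(\phi_{k-j-1}-\phi_{k-j})*f| .
\]
By (a), its norm on each $L^q$, $1<q<\infty$, is $O(j)$. Replacing the supremum by an $\ell^2$ sum and using Plancherel, its $L^2$ norm is $O(2^{(\ell-j)/2})$. By interpolation, the $L^p$ norms over $j\ge\ell':=\ell+\lceil\log^2\ell\rceil$ have bounded sum. Thus
\begin{equation}\label{eq:truncate}
 \|M_\nu f\|_p\lesssim\|f\|_p+\|\sup_k\nu_k*\E_{k-\ell'}g\|_p,\qquad g=\HL f,
\end{equation}
and (a) gives (b).

(c) By \eqref{eq:increment}, $\E_{k-\ell'}g\le2\E_{k-J}g+g_k$ with $\sum_k\|g_k\|_p^p\lesssim(\ell'-J)\|g\|_p^p$. Also $\E_{k-J}g(y)\lesssim\E_{k-J}\HL g(y')$ when $|y-y'|\le2^{k-J}$, so
\[
 \nu_k*\E_{k-J}g\lesssim\nu_k'*\E_{k-J}\HL g .
\]
Insert these bounds in \eqref{eq:truncate} and apply (a) to $\nu'$.
\end{proof}

\subsection{Random slopes}
\begin{proof}[Proof of Lemma~\ref{lem:random}]
Fix a coefficient family in (G1) and an index $i$ that occurs in it, and condition on the other slopes. As a function of $t=t_i$, the expression has derivative $P(t)/\prod_j(t-t_j)$, with at most $4n_0$ factors. The polynomial $P$ has degree less than $4n_0$, and $|P(t_j)|\ge(c_0/N)^{4n_0}$ at each pole. The Remez inequality states that
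\[
 \max_{[-1,1]}|P|\le(8/|Y|)^{4n_0}\sup_Y|P|\qquad(Y\subset[-1,1]).
\]
So $\{|P|\le\delta^{1/2}\}\cap[-1,1]$ has measure $\lesssim N\delta^{1/(8n_0)}$. Apart from the poles, the rest of $[-1,1]$ consists of $O(n_0)$ intervals on which the derivative is at least $2^{-4n_0}\delta^{1/2}$ in absolute value. Hence the expression is smaller than $2\delta$ in absolute value with probability at most $\delta^{1/(9n_0)}$. In that event we say that the family fails.

There are $\exp(O(\log^2N))$ coefficient families, and families with disjoint index sets fail independently. So the probability that some $45n_0$ disjoint families all fail is at most $\exp(O(\log^3N))\delta^5$. Outside this event, take a maximal disjoint collection of failing families and delete its $O(n_0^2)$ indices. Then (G1) holds with $2\delta$.

For (G2), fix $l,l'$, a set of $10d$ other indices $i$, and vectors $\epsilon_i,\epsilon_i'$ for each of them. There are at most $N^{10d+2}3^{20d^2}$ choices. Given $t_l,t_{l'}$, the ratios $(t_i-t_l)/(t_i-t_{l'})$ are independent, of size $O(N)$, and have densities $O(BN)$.

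Consider the vectors $(\epsilon_i\cdot\omega/\epsilon_i'\cdot\omega')_i$ whose entries are $O(N)$. The cube of the $\delta$-grid containing such a vector is determined by the signs of $O(dN/\delta)$ linear forms in $(\omega,\omega')\in\R^{2d}$. Since $n$ linear forms on $\R^{2d}$ have at most $(2n+1)^{2d}$ sign patterns, at most $(CdN/\delta)^{2d}$ cubes occur. Thus (G2) with $2\delta$ fails with probability at most
\[
 N^{10d+2}\,3^{20d^2}\,(CdN/\delta)^{2d}\,(CBN\delta)^{10d}\le\delta^d .
\]
Here we used $d+\log(BN)=o(L)$.
\end{proof}

From now on the slopes are generic.

\subsection{A third moment estimate for strips}
Put $\rho=\delta^2$. A \emph{cell} is a pair $(i,u)\in I\times\Z$. It represents the frequencies of direction $i$ and size about $e^{\rho u}$. Two cells $(i,u)$ and $(j,v)$ are \emph{linked by} $l\in I$ if $i,j,l$ are distinct and
\[
 \Big|u-v+\rho^{-1}\log\frac{|t_i-t_l|}{|t_j-t_l|}\Big|\le3 .
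\]
Three cells with distinct indices are \emph{resonant} if each two are linked by the index of the third.

\begin{lemma}\label{lem:cells}
Let $V$ be a set of $N^{O(1)}$ cells. The number of triples $(x,y,l)$ with $x,y\in V$ linked by $l$ is $\lessapprox N\#V$. The number of resonant triples in $V$ is $\lessapprox\#V$.
\end{lemma}

\begin{proof}
Call $l$ a label of $x\in V$ if it links $x$ to some cell of $V$. We claim that some cell has $O(\log N)$ labels.

Suppose that every cell has at least $K>2n_0$ labels. Starting at a fixed cell $(i_0,u_0)$, take $n_0$ steps. At step $r$, choose a label $l_r$ of the current cell that differs from all indices and labels used so far, and move along it to a cell $(i_r,u_r)\in V$. This gives at least $(K-2n_0)^{n_0}$ walks with distinct label sequences. Each satisfies
\[
 \Big|\rho(u_{n_0}-u_0)-\sum_{r=1}^{n_0}\big(\log|t_{i_{r-1}}-t_{l_r}|-\log|t_{i_r}-t_{l_r}|\big)\Big|\le3n_0\rho .
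\]
The $2n_0$ pairs of indices in this sum are distinct, because $l_r$ is new and $i_r\ne i_{r-1}$. Since $6n_0\rho<\delta$, (G1) shows that two walks with the same endpoint use the same pairs, and hence the same set of at most $2n_0+1$ indices. Therefore $(K-2n_0)^{n_0}\le(2n_0+1)^{n_0}\#V$, which proves the claim.

A cell with $K$ labels takes part in $O(KN)$ links and $O(K^2)$ resonant triples. Remove a cell with $O(\log N)$ labels, and repeat.
\end{proof}

Let $\pi_ix=x_2-t_ix_1$. A function $g:\R\to[0,1]$ is \emph{$\mu$-spread} if its average on every interval of length $1/R$ is at most $\mu$. Smooth frequency projections of $g$ to intervals of length $O(R)$ are then $O(\mu)$ pointwise. Write $g=g^\lo+g^\hi$, where $g^\lo$ is given by a smooth real even multiplier equal to one on $[-R,R]$ and supported in $[-2R,2R]$. Then $|g^\lo|\lesssim\mu$ and $|g^\hi|\lesssim1$.

Fix a Schwartz function $\psi\ge0$ with $\psi\ge1$ on $[-1,1]$ and $\widehat\psi$ supported in $[-1,1]$. Put $\langle F\rangle=\int_{\R^2}\psi(x_1)F(x)\dd x$. Plancherel's theorem in $x_2$ gives
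\begin{equation}\label{eq:orth}
 \langle(f\circ\pi_i)(g^\hi\circ\pi_j)\rangle=0\qquad(i\ne j,\quad f,g\in L^2).
\end{equation}
For a family $(g_i)$ we write $G_i=g_i\circ\pi_i$ and $F=\sum_iG_i$, and likewise with superscripts.

\begin{lemma}\label{lem:third}
Let $N^{-O(1)}\le\mu\le1$, let each $g_i$ be $\mu$-spread, and put $W=\sum_i\|g_i\|_1$. There is a constant $C_1$ such that, for $t\ge C_1(1+N\mu)$,
\[
 |\{x:|x_1|\le1,\ F(x)>t\}|\lessapprox t^{-3}\big(\min\{N\mu,(N\mu)^2\}+N^{1/2}\mu\big)W .
\]
\end{lemma}

\begin{proof}
Cutting the strip into squares and translating, we may assume that all $g_i$ are supported in $[-2,2]$. Then $W\lesssim N$. Let each of the families $(f_i),(f_i'),(f_i'')$ be one of $(g_i),(g_i^\lo),(g_i^\hi)$, with at least one of the last type. We first prove
\begin{equation}\label{eq:trilinear}
 \sum_{i,j,l\ {\rm distinct}}\big|\langle(f_i\circ\pi_i)(f'_j\circ\pi_j)(f''_l\circ\pi_l)\rangle\big|\lessapprox N^{1/2}\mu W .
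\end{equation}
The form inside the absolute value equals
\begin{equation}\label{eq:form}
 \iint_{\xi_1+\xi_2+\xi_3=0}\widehat{f_i}(\xi_1)\widehat{f'_j}(\xi_2)\widehat{f''_l}(\xi_3)\,\widehat\psi(t_i\xi_1+t_j\xi_2+t_l\xi_3)\dd\xi_1\dd\xi_2 .
\end{equation}
On the support of the integrand we have
\begin{equation}\label{eq:relation}
 |(t_i-t_l)\xi_1+(t_j-t_l)\xi_2|\le1
\end{equation}
and its two permutations. One frequency has size at least $R$, so all have size $\gtrsim R/N$.

Take a smooth partition of unity $\sum_{u\in\Z}\theta(\cdot-u)=1$, with $\theta\ge0$ supported in $[-1,1]$. Split each factor into cells by the multipliers $\theta(\rho^{-1}\log|\xi|-u)$. By \eqref{eq:relation}, only resonant triples of cells $x,y,z$ contribute. Denote their contribution by $\mathcal I(x,y,z)$. For $x=(i,u)$, let $a_x$ be the $L^2$ norm of $\widehat{g_i}$ on $\{|\rho^{-1}\log|\xi|-u|\le1\}$. Then $\sum_xa_x^2\le2W$. We claim that, for any ordering of the three cells,
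\begin{equation}\label{eq:twobounds}
 |\mathcal I(x,y,z)|\lesssim N^{1/2}a_xa_ya_z,\qquad |\mathcal I(x,y,z)|\lesssim\mu\,a_ya_z .
\end{equation}

For fixed $\xi_1$, \eqref{eq:relation} confines $\xi_2$ to an interval of length $O(N)$. Cauchy--Schwarz in \eqref{eq:form} gives the first bound. For the second, split the factor belonging to $x$ further by $\theta(\xi_1/N-n)$, $n\in\Z$. Since $\rho R/N\gg N$, the combined multiplier is a normalized bump at scale $N$. So each piece is $O(\mu)$ pointwise. For the $n$th piece, \eqref{eq:relation} gives
\[
 \xi_2=\frac{t_l-t_i}{t_j-t_l}\big(Nn+O(N)\big).
\]
These intervals have bounded overlap as $n$ varies, and the same is true for $\xi_3$. Restrict the other two factors to these intervals. Cauchy--Schwarz in $x_2$, and then in $n$, gives the second bound.

Order each triple so that $a_x\ge a_y\ge a_z$. A cell lies in $O(N^2)$ resonant triples. By the first bound in \eqref{eq:twobounds}, the triples with $a_z\le\mu N^{-2}$ therefore contribute $O(N^{1/2}\mu W)$. Divide the others into $O(\log^2N)$ classes with $a_y\eqsim r$ and $a_z\eqsim r'$. There are $O(W/r^2)$ cells of weight $\gtrsim r$, and similarly for $r'$. Two cells and the third index determine the third cell up to $O(1)$ choices. So the two parts of Lemma~\ref{lem:cells} bound the size of a class by
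\[
 \lessapprox\min\{NW/r^2,\ W/r'^2\}\le N^{1/2}W/(rr').
\]
The second bound in \eqref{eq:twobounds} now proves \eqref{eq:trilinear}.

Suppose that $N\mu\le1$. Where $F>t$, the sum of $G_iG_jG_l$ over distinct indices is at least $F(F-1)(F-2)\gtrsim t^3$. Write
\[
 G_iG_jG_l=G_i^\lo G_j^\lo G_l^\lo+G_i^\hi G_jG_l+G_i^\lo G_j^\hi G_l+G_i^\lo G_j^\lo G_l^\hi .
\]
After summing and applying $\langle\cdot\rangle$, the first term gives $O((N\mu)^2W)$. The others are covered by \eqref{eq:trilinear}.

Suppose that $N\mu>1$. Since $|F^\lo|\lesssim N\mu$, we have $F^\hi\ge t/2$ where $F>t$. It therefore suffices to bound
\[
 \langle F(F^\hi)^2\rangle\le CN\mu\langle(F^\hi)^2\rangle+\langle(F^\hi)^3\rangle .
\]
By \eqref{eq:orth}, the first term is $O(N\mu W)$. In the second, the terms with three equal indices give $O(W)$, and those with exactly two equal indices vanish by \eqref{eq:orth}. The rest are covered by \eqref{eq:trilinear}.
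\end{proof}

\subsection{A gain beyond the third moment}
For $\mu=1/N$ and $t\eqsim N$, Lemma~\ref{lem:third} bounds the density of $\{F>t\}$ by about $N^{-3}$. Rational slopes attain that density, so Proposition~\ref{prop:segments}(a) needs a further gain. We obtain it by differencing along one of the directions. The next lemma controls the autocorrelations that arise. Its second half uses Chang's lemma \cite{Chang}, with the usual Riesz product proof.

\begin{lemma}\label{lem:auto}
Let $\varphi_i$ be continuous, positive definite and $1/N$-spread, and put $\varphi=N^{-1}\sum_i\varphi_i\circ\pi_i$. Then
\begin{equation}\label{eq:auto2}
 \sum_{l\in I}\int_{-1}^1\varphi(hv_l)^2\dd h\lessapprox N^{-1}.
\end{equation}
Moreover, there is a set $I'\subset I$ of fewer than $4/\tau$ exceptional indices such that
\begin{equation}\label{eq:auto3}
 \sum_{l\notin I'}\int_{-1}^1\varphi(hv_l)^3\dd h\lessapprox\tau N^{-1}.
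\end{equation}
\end{lemma}

\begin{proof}
By Bochner's theorem, $\varphi_i=\widehat{\fm_i}$ for a positive measure $\fm_i$ of mass at most one. Testing against $\psi((\xi-\xi_0)/R)$ shows that $\fm_i$ gives mass $O(1/N)$ to each interval of length $2R$. Let $\fm$ be the measure on $I\times\R$ equal to $\fm_i/N$ on $\{i\}\times\R$. Then
\[
 \varphi(hv_l)=\int e^{2\pi\mathrm i(t_i-t_l)h\xi}\dd\fm(i,\xi).
\]
The part with $i=l$ or $|\xi|\le R$ has mass $O(1/N)$. Square the remaining part and integrate against $\psi$. Up to $O(N^{-2})$ and a constant factor, the $l$th integral in \eqref{eq:auto2} is at most the $\fm\otimes\fm$ measure of the pairs with
\[
 i,j\ne l,\qquad|\xi|,|\xi'|>R,\qquad|(t_i-t_l)\xi-(t_j-t_l)\xi'|\le1 .
\]
For fixed $(i,\xi)$ and $j$, the allowed $\xi'$ lie in an interval of length $O(N)$, which has $\fm$-mass $O(N^{-2})$. So the terms $i=j$ contribute $O(N^{-2})$ for each $l$.

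For $i\ne j$, assign $(i,\xi)$ to the cell $(i,\lfloor\rho^{-1}\log|\xi|\rfloor)$, and let $w_x$ be the mass of the cell $x$. Only cells $x,y$ linked by $l$ contribute. Their contribution is at most $w_xw_y$, and is also $\lesssim N^{-2}\min(w_x,w_y)$. A cell takes part in $O(N^2)$ links, so the links with $\min(w_x,w_y)\le N^{-3}$ contribute $O(1/N)$ in total. For dyadic $r\gtrsim N^{-3}$, Lemma~\ref{lem:cells} gives $\lessapprox N/r$ links with $\min(w_x,w_y)\eqsim r$. They contribute $\lessapprox1/N$. This proves \eqref{eq:auto2}.

Put $S_l=\{h\in[-1,1]:\varphi(hv_l)>\tau\}$ and $I'=\{l:|S_l|>N^{-3}\}$. Since $0\le\varphi\le1$, \eqref{eq:auto3} follows from \eqref{eq:auto2}. It remains to bound $\#I'$. For $l\in I'$ let
\[
 \Sigma_l=\{\omega\in\R:|\widehat{\one_{S_l}}(\omega)|\ge\tau|S_l|/2\}.
\]
Suppose that $\omega_1,\dots,\omega_n\in\Sigma_l$ and that all their nontrivial $\{0,\pm1\}$-combinations exceed one in absolute value. Choose $\alpha_r$ so that $\cos(2\pi\omega_rh+\alpha_r)$ has mean at least $\tau/2$ on $S_l$. The product
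\[
 P(h)=\prod_{r=1}^n\Big(1+\frac\tau4\cos(2\pi\omega_rh+\alpha_r)\Big)
\]
satisfies $\int\psi P=\int\psi$. Jensen's inequality on $S_l$, together with $\log(1+u)\ge u-u^2$, gives $n\tau^2/16\le\log(C/|S_l|)$. Hence $n\le d$. Taking a maximal such family and adding zeros, we obtain $\omega^{(l)}\in\R^d$ such that every point of $\Sigma_l$ is within one of $\epsilon\cdot\omega^{(l)}$ for some $\epsilon\in\{0,\pm1\}^d$.

Integrating $\varphi(hv_l)$ over $S_l$ shows that $Z_l=\{(i,\xi):(t_i-t_l)\xi\in\Sigma_l\}$ has $\fm$-mass at least $\tau/2$. If $\#I'\ge4/\tau$, Cauchy--Schwarz gives distinct $l,l'\in I'$ with $\fm(Z_l\cap Z_{l'})\ge\tau^2/8$. So for at least $\tau^2N/10$ indices $i\ne l,l'$ there are $\xi$ with $|\xi|>R$ and $\epsilon,\epsilon'$ such that
\[
 (t_i-t_l)\xi=\epsilon\cdot\omega^{(l)}+O(1),\qquad(t_i-t_{l'})\xi=\epsilon'\cdot\omega^{(l')}+O(1).
\]
On dividing, the two ratios in (G2) differ by $O(N^2/R)\le\delta$. Since $\tau^2N/10>10d$, this is a contradiction.
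\end{proof}

\begin{lemma}\label{lem:beyond}
Let $j_0=\lceil\log_2N\rceil+2$ and $Q_0=[0,R^{j_0})^2$. If each $g_i$ is $1/N$-spread and $\tau\le\lambda\le1$, then $E=\{x\in Q_0:F(x)>\lambda N\}$ satisfies
\[
 |E|\lessapprox\lambda^{-9}\tau^{1/2}N^{-3}|Q_0| .
\]
\end{lemma}

\begin{proof}
Let $\mathcal Q$ consist of the dyadic subsquares of $Q_0$ of side $R^j$, $1\le j\le j_0$. For such a square $Q$, let $Y$ be the interval of length $10R^j$ concentric with $\pi_iQ$, and set
\[
 \varphi_{i,Q}(u)=\frac N{|Y|}\int(g_i\one_Y)(y)\,(g_i\one_Y)(y+u)\dd y .
\]
These functions satisfy the hypotheses of Lemma~\ref{lem:auto}. Let $\varphi_Q$ be the corresponding average. Let $O_l$ be what remains of $Q_0$ after removing every $Q\in\mathcal Q$ for which $l$ is exceptional. Define
\[
 E_{l,h}=\Big\{x\in O_l:\sum_iG_i(x)G_i(x+hv_l)>\lambda^2N/2\Big\}.
\]
We estimate $\sum_l\int_{-1}^1|E_{l,h}|\dd h$ from both sides.

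\smallskip\noindent\textbf{Lower bound.}
Fix a unit dyadic square $U\subset Q_0$. At least $\lambda N/2$ indices $l$ satisfy $\int_{E\cap U}G_l\ge\lambda|E\cap U|/2$. At most $4j_0/\tau$ indices have $U\not\subset O_l$, so at least $\lambda N/4$ of the former have $U\subset O_l$. Fix one of them.

The set $E'=E\cap U\cap\{G_l\ge\lambda/4\}$ has measure at least $\lambda|E\cap U|/4$. Since $g_l$ is spread, $\pi_lE'$ lies in a set of measure $\lesssim1/(\lambda N)$. Let $e(y)$ be the horizontal length of the slice $E'\cap\{\pi_l=y\}$, and let $e_i(y)$ be the integral of $G_i$ over that slice. Then $\sum_ie_i\ge\lambda Ne$, so $\sum_ie_i^2\ge\lambda^2Ne^2$. Hence the pairs $x,x'$ in the slice with $\sum_iG_i(x)G_i(x')>\lambda^2N/2$ have measure at least $\lambda^2e(y)^2/2$. Cauchy--Schwarz gives $\int e^2\gtrsim\lambda^3N|E\cap U|^2$. Summing over $l$ and $U$, we obtain
\begin{equation}\label{eq:difflower}
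 \sum_l\int_{-1}^1|E_{l,h}|\dd h\gtrsim\lambda^6N^2\sum_U|E\cap U|^2\ge\lambda^6N^2\frac{|E|^2}{|Q_0|}.
\end{equation}

\smallskip\noindent\textbf{Upper bound.}
Fix $l$ and $h$. Put $\tilde g_i(y)=g_i(y)g_i(y+(t_l-t_i)h)$ and
\[
 w_{i,Q}=\max\{N^{-2},\,N^{-1}\varphi_{i,Q}((t_l-t_i)h)\}\in[N^{-2},N^{-1}].
\]
Let $x\in E_{l,h}$, and let $Q_j\in\mathcal Q$ be the square of side $R^j$ containing it. For each $i$ there is $2\le j\le j_0$ with $w_{i,Q_{j-1}}\le2w_{i,Q_j}$. By pigeonholing, there are one $j$ and one dyadic $\mu\in[N^{-2}/2,N^{-1}]$ such that the indices with
\[
 \mu\le w_{i,Q_j}<2\mu,\qquad w_{i,Q_{j-1}}\le4\mu
\]
contribute more than $t:=c\lambda^2N/\log^2N$ to $\sum_i\tilde g_i(\pi_ix)$. There are at least $t$ such indices, so
\begin{equation}\label{eq:mubound}
 \mu\lessapprox\lambda^{-2}N^{-1}\big(N^{-1}+\varphi_{Q_j}(hv_l)\big).
\end{equation}
For each of them, $\tilde g_i$ has average at most $20\mu$ on the interval of radius $R^{j-1}$ centred at $\pi_ix$.

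Given $j$ and $\mu$, restrict every $\tilde g_i$ to the set of centres at which this average is at most $20\mu$. The restriction has average at most $40\mu$ on all intervals of length $R^{j-1}$. Apply Lemma~\ref{lem:third} after rescaling by $R^j$. The points of a square $Q$ of side $R^j$ that are assigned to $(j,\mu)$ have measure
\[
 \lessapprox t^{-3}(N^2\mu^2+N^{1/2}\mu)N\mu\,|Q|\lessapprox\lambda^{-6}(\mu^3+N^{-3/2}\mu^2)|Q| .
\]
Together with \eqref{eq:mubound}, this gives
\[
 |E_{l,h}|\lessapprox\lambda^{-12}\sum_Q|Q|\Big(N^{-3}\varphi_Q(hv_l)^3+N^{-7/2}\varphi_Q(hv_l)^2+N^{-11/2}\Big),
\]
where $Q$ runs over the squares for which $l$ is not exceptional. By Lemma~\ref{lem:auto},
\[
 \sum_l\int_{-1}^1|E_{l,h}|\dd h\lessapprox\lambda^{-12}\tau N^{-4}|Q_0| .
\]
Comparison with \eqref{eq:difflower} proves the lemma.
\end{proof}

\subsection{Reduction from segments to strips}
The operator $\mathcal T$ is a contraction on $L^\infty$. By restricted weak type interpolation, Proposition~\ref{prop:segments} follows once we show, for some $1<q<p$, that
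\begin{equation}\label{eq:goal}
 |\{\mathcal T\one_H>\lambda\}|\lessapprox\lambda^{-q}|H|\qquad(0<\lambda<1).
\end{equation}

Put $f=\one_H$. Write $f=f_k^-+f_k^+$, using a smooth cutoff equal to one on $\{2^k|\xi|\le N^3\}$ and supported in the double of this ball to define $f_k^-$. Then $|f_k^-|\lesssim\E_{k-\ell_0}\HL f$ whenever $2^{\ell_0}\ge N^3$. Let $\tilde A_{i,k}f(x)=\int_{-2}^2f(x-2^kuv_i)\dd u$. For nonnegative functions we have $A_{i,k}\le A_{i,k}\tilde A_{i,k}$. Lemma~\ref{lem:local}(a), with $\ell_0\lessapprox1$, shows that
\begin{equation}\label{eq:low}
 \mathcal L=\sup_k\frac1N\sum_iA_{i,k}\tilde A_{i,k}|f_k^-|\qquad\text{satisfies}\qquad\|\mathcal L\|_q^q\lessapprox|H| .
\end{equation}

The cones $\{|\xi\cdot v_i|\le N^{-2}|\xi|\}$ are disjoint apart from the origin. Outside the $i$th cone, the multipliers of $A_{i,k}$ and $\tilde A_{i,k}$ are $O(N^2/(2^k|\xi|))$. Hence $\|T_kf_k^+\|_2\lesssim N^{-1}\|f\|_2$, and
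\begin{equation}\label{eq:L2}
 |\{\mathcal T\one_H>\lambda\}|\lessapprox\big(\lambda^{-q}+J(\lambda N)^{-2}\big)|H| .
\end{equation}
The functions $u_i=\sup_k|\tilde A_{i,k}f_k^+|$ are bounded by a constant $C_2$ and satisfy
\begin{equation}\label{eq:ui}
 \sum_i\|u_i\|_2^2\lesssim|H| .
\end{equation}
Indeed, for the projection of $f$ to the $i$th cone we use $\HL$ and the one-dimensional maximal theorem. For the rest of $f$, an $\ell^2$ sum in $k$ gives norm $O(N^{-1}\|f\|_2)$.

From now on $\ell=\lceil L\log^2N\rceil=N^{o(1)}$. Then $2^\ell\ge R^{j_0+1}$ and $2^\ell\ge|z_i|+10$. For a unit dyadic square $U$ and a function $0\le g\le1$ on $\R^2$, put
\[
 P_{i,U}g(y)=\int(g\one_U)(u,y+t_iu)\dd u .
\]
This function takes values in $[0,1]$ and has integral $\int_Ug$. If $\E_{-\ell}g\le\alpha$ on $U$, then $P_{i,U}g$ has average $O(\alpha)$ on every interval of length at least $2^{-\ell}$. For $x$ in a unit dyadic square $U_0$,
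\begin{equation}\label{eq:ridge}
 A_{i,0}g(x)\le\sum_{U:\ U\cap(3U_0-z_i)\ne\emptyset}P_{i,U}g(\pi_ix-\pi_iz_i).
\end{equation}
The sum has at most $16$ terms, and each pair $(i,U)$ occurs for $O(1)$ squares $U_0$. Other values of $k$ reduce to $k=0$ by dilation.

\subsection{Proof of Proposition \ref{prop:segments} above three}
Fix $3<q<p$, and put $K=\tau^{-1/30}$, so that $J\le KN^3\le N^q$. If $\lambda N\lesssim1$, then \eqref{eq:L2} gives \eqref{eq:goal}. So assume that $\lambda N$ exceeds a large constant. Set
\[
 f_i=C_2^{-1}u_i\one_{\{u_i>\lambda/4\}},\qquad t=\frac{\lambda N}{6C_2},\qquad W=\sum_i\|f_i\|_1 .
\]
By \eqref{eq:ui}, $W\lesssim|H|/\lambda$. By \eqref{eq:low} we may discard the set $\{\mathcal L>\lambda/4\}$. At the other points, $T_kf>\lambda$ implies $\sum_iA_{i,k}f_i>3t$.

Form $f_i^{(k)}$ as in \eqref{eq:stationary}, with $\alpha=N^{-4}$. The set where $\sum_iA_{i,k}(f_i-f_i^{(k)})>t$ for some $k$ has measure $\lessapprox\ell W/t\lesssim\lambda^{-2}|H|$, and we discard it. For a dyadic square $Q$, let $\alpha_Q$ be the average of $\sum_if_i$ on $3Q$. We also discard all squares with $\alpha_Q>c\lambda^2$, where $c$ is a small constant. By the weak type bound for $\HL$, their union has measure $\lesssim\lambda^{-3}|H|$.

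Fix $k$ and a remaining square $Q$ of side $2^{k+\ell}$. We claim that
\begin{equation}\label{eq:EQ}
 E_Q=\Big\{x\in Q:\sum_iA_{i,k}f_i^{(k)}>2t\Big\}\quad\text{has}\quad|E_Q|\lessapprox J^{-1}\lambda^{-2}\alpha_Q|Q| .
\end{equation}
Summing over $Q$ and $1\le k\le J$ then gives $\lessapprox\lambda^{-2}W\lesssim\lambda^{-3}|H|$, which proves \eqref{eq:goal}.

At most $t$ of the functions $f_i$ have average greater than $\alpha_Q/t$ on $3Q$. Omitting them changes the sum in \eqref{eq:EQ} by at most $t$. For the others,
\[
 \E_{k-\ell}f_i^{(k)}\le18\alpha_Q/t+N^{-4}\qquad\text{on }3Q.
\]
Dilate to $k=0$, and use \eqref{eq:ridge} on each unit square of $Q$. After division by $16$, the resulting functions of one variable take values in $[0,1]$ and have total integral $\lesssim\alpha_Q|Q|$. On intervals of length at least $2^{-\ell}$ their averages are at most
\[
 \mu:=C(\alpha_Q/t+N^{-4}).
\]
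For small $c$ we have $N\mu\le\lambda$. Lemma~\ref{lem:third} gives
\[
 |E_Q|\lessapprox KJ^{-1}\lambda^{-3}\big((N\mu)^2+N^{-1/2}\lambda\big)\alpha_Q|Q| .
\]
This proves \eqref{eq:EQ} if $(N\mu)^2\le\lambda/K$.

Otherwise $\lambda>1/K$ and $N\mu>1/K$, and hence $\alpha_Q\gtrsim K^{-2}$. Dilate each unit square by $R^{j_0}$ and apply Lemma~\ref{lem:beyond}. Since $\tau^{1/2}=K^{-15}$,
\[
 |E_Q|\lessapprox K^9\tau^{1/2}N^{-3}|Q|=K^{-6}N^{-3}|Q|\lesssim J^{-1}\alpha_Q|Q| .
\]
This proves \eqref{eq:EQ} in both cases. \qed

\subsection{Proof of Proposition \ref{prop:segments} below two}
Put $s_0=3(p-1)/(2-p)$. The inequality $p<p_*$ is equivalent to $s_0<p$. We shall choose $s$ close to $s_0$ and $q$ close to $p$, with $s_0<s<q<p$ and $q>1$.

If $\lambda\ge1/N$, then \eqref{eq:L2} gives \eqref{eq:goal}, since $J\le N^q$ and $q<2$. If $\lambda^{q-1}\le N^{-s}$, the trivial bound $J|H|/\lambda$ suffices. So assume that
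\begin{equation}\label{eq:range}
 N^{-s/(q-1)}\le\lambda\le N^{-1},
\end{equation}
and put $\alpha=\lambda^q\le N^{1-q}\lambda$. We discard the set $\{\HL f>\alpha\}$, which has measure $\lesssim\lambda^{-q}|H|$. By \eqref{eq:stationary}, the set where $T_k(f-f^{(k)})>\lambda/2$ for some $k$ has measure $\lessapprox\ell|H|/\lambda\lesssim\lambda^{-q}|H|$, and we discard it too. At the remaining points, $T_kf^{(k)}$ involves only the region where $\E_{k+\ell}f\lesssim\alpha$. In that region $\E_{k-\ell}f^{(k)}\lesssim\alpha$.

We now prove the following estimate at one scale. If $0\le g\le1$ and $\E_{-\ell}g\lesssim\alpha$, then
\begin{equation}\label{eq:onescale}
 |\{T_0g>\lambda/2\}|\lessapprox\frac{\lambda N+\beta}{(\lambda N)^2}\|g\|_1,
\end{equation}
where
\[
 \beta=N^{1/4}\alpha^{1/2}+\min\{(N\alpha)^{1/2},\,N\alpha^{2/3}\}.
\]

Fix a unit square $U$ and a dyadic $r$ with $\lambda\lesssim r\le1$. Put
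\[
 Y_i=\{r<P_{i,U}g\le2r\},\qquad F=\sum_i\one_{Y_i}\circ\pi_i,\qquad W=\sum_i|Y_i| .
\]
The functions $\one_{Y_i}$ are $\mu$-spread with $\mu=C\alpha/r$. Write $\Xi=\min\{N\mu,(N\mu)^2\}+N^{1/2}\mu$. For $t\ge C_1(1+N\mu)$, Lemma~\ref{lem:third} gives
\[
 rW\le\int_UgF\le t\int_Ug+C(\log N)^Ct^{-2}\Xi W .
\]
We can absorb the last term by a choice of $t\lessapprox1+N\mu+(\Xi/r)^{1/2}$. Also $rW\le N\int_Ug$, because $F\le N$. Therefore
\begin{equation}\label{eq:energy}
 r^2W\lessapprox\min\{rN,\ r+N\alpha+(r\Xi)^{1/2}\}\int_Ug\lesssim(r+\beta)\int_Ug .
\end{equation}
In the last step we used $N\alpha\le\beta$ and
\begin{gather*}
 r\Xi\lesssim\min\{N\alpha,(N\alpha)^2/r\}+N^{1/2}\alpha,\\
 \min\{rN,N\alpha r^{-1/2}\}\le N\alpha^{2/3}.
\end{gather*}

Now apply \eqref{eq:ridge}, and split each $P_{i,U}g$ by its values. The values at most $\lambda/128$ contribute at most $\lambda/8$ to $T_0g$. By \eqref{eq:energy}, the points at which some value exceeds $\lambda N$ form a set whose measure is bounded as in \eqref{eq:onescale}. The intermediate values form $O(\alpha)$-spread functions. Their low frequency parts contribute $O(\alpha)\le\lambda/8$ to $T_0g$. By \eqref{eq:energy}, their squared $L^2$ norms have sum $\lessapprox(\lambda N+\beta)\|g\|_1$. Apply \eqref{eq:orth} and Chebyshev's inequality to the high frequency parts on each square $U_0$. This proves \eqref{eq:onescale}.

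After summing over the $J$ scales, it remains to check that
\[
 J\lambda^q(\lambda N)^{-2}(\lambda N+\beta)\lesssim1 .
\]
The first term is $J\lambda^{q-1}/N\le JN^{-q}\le1$. Since $N\alpha^{2/3}=(N\alpha)^{1/2}(N^3\alpha)^{1/6}$, we have
\[
 \beta\le(N\alpha)^{1/2}\big(N^{-1/4}+(N^3\alpha)^{1/50}\big).
\]
So the second term is at most
\begin{equation}\label{eq:last}
 N^{s-3/2}\lambda^{3q/2-2}\Big(N^{-1/4}+(N^3\lambda^q)^{1/50}\Big).
\end{equation}
As $(3/2+1/50)p_*<2$, this expression decreases in $\lambda$. By \eqref{eq:range}, it suffices to take $\lambda=N^{-s/(q-1)}$.

At $(s,q)=(s_0,p)$ this value is $\lambda=N^{-3/(2-p)}$. The factor before the parenthesis in \eqref{eq:last} then equals one, and $N^3\lambda^p=N^{-6(p-1)/(2-p)}$. Thus both terms of \eqref{eq:last} are negative powers of $N$. By continuity this remains true for $s$ slightly above $s_0$ and $q$ slightly below $p$. This proves \eqref{eq:goal}. \qed

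\begin{thebibliography}{9}
\bibitem{ABS} N. Alon, M. Buci\'c and L. Sauermann, \emph{Unit and distinct distances in typical norms}, arXiv:2302.09058.
\bibitem{CW} X. Cen and X. Wu, \emph{Lacunary maximal operators on convex boundaries}, arXiv:2610.32873.
\bibitem{Chang} M.-C. Chang, \emph{A polynomial bound in Freiman's theorem}, Duke Math. J. \textbf{113} (2002), 399--419.
\bibitem{Cladek} L. Cladek, \emph{New $L^p$ bounds for Bochner--Riesz multipliers associated with convex planar domains with rough boundary}, arXiv:1509.05106.
\bibitem{DR} J. Duoandikoetxea and J. L. Rubio de Francia, \emph{Maximal and singular integral operators via Fourier transform estimates}, Invent. Math. \textbf{84} (1986), 541--561.
\bibitem{Problems} L. Grafakos, D. Oliveira e Silva, M. Pramanik, A. Seeger and B. Stovall (eds.), \emph{Some problems in harmonic analysis}, arXiv:1701.06637.
\bibitem{Mat} J. Matou\v sek, \emph{The number of unit distances is almost linear for most norms}, Adv. Math. \textbf{226} (2011), 2618--2628.
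\bibitem{NT} A. Naor and T. Tao, \emph{Random martingales and localization of maximal inequalities}, J. Funct. Anal. \textbf{259} (2010), 731--779.
\bibitem{SW} A. Seeger and J. Wright, \emph{Problems on averages and lacunary maximal functions}, Banach Center Publ. \textbf{95} (2011), 235--250.
\end{thebibliography}

\end{document}
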